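\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\mathrm{Def}}

\begin{document}

\title{All associative deformations come from coresolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharapov and Skvortsov showed that, in characteristic zero, a central $2$-cocycle of a multiplicative coresolution of an algebra $A$ generates a formal deformation of $A$. We prove the converse and turn the construction into a classification. Over any field and for any number of parameters, the formal deformations of $A$ correspond bijectively to the coresolutions with marked central $2$-cocycles, both taken up to equivalence. After relaxing centrality to a condition in degree zero, we also construct a single coresolution that yields every deformation of $A$ over every complete local base, smooth or not.
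\end{abstract}

\maketitle

\section{Introduction}

Many noncommutative algebras of interest in geometry, representation theory and physics are obtained by deforming simpler ones. Since the work of Gerstenhaber \cite{Gerst} it is known that the first-order deformations of an associative algebra $A$ form the Hochschild cohomology group $HH^2(A,A)$, and that their extension to higher orders meets an infinite sequence of obstructions in $HH^3(A,A)$. A class $\Pi\in HH^2(A,A)$ is called \emph{integrable} if there is an associative product
\begin{equation}\label{star}
a\ast b=ab+t\mu_1(a,b)+t^2\mu_2(a,b)+\cdots
\end{equation}
on $A[[t]]$ with $[\mu_1]=\Pi$. For functions on a smooth manifold the integrable classes were determined by Kontsevich \cite{Konts}. For a general algebra the vanishing of all the obstructions is hard to verify directly.

Sharapov and Skvortsov \cite{SS} found a sufficient condition that is linear. Let $\cA$ be a non-negatively graded differential algebra whose cohomology is $A$, placed in degree zero. Their Theorem 3.1 states that, in characteristic zero, every $2$-cocycle $\lambda$ in the center of $\cA$ defines an integrable deformation of $A$. The Moyal product and the symplectic reflection algebras of \cite{EG} are obtained in this way, and the method was extended to $A_\infty$-algebras in \cite{SS2}. The condition looks very restrictive: in the coresolution of the polynomial algebra used in \cite{SS}, it selects only the constant Poisson brackets. One is thus led to ask which deformations are within reach of the method.

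The closest results in the opposite direction belong to derived deformation theory. Bezrukavnikov and Ginzburg \cite{BG} associated to a deformation over $k[[t_1,\ldots,t_n]]$ a morphism $k[u_1,\ldots,u_n]\to\mathrm{RHom}_{A^e}(A,A)$ of differential algebras, where $|u_i|=2$. Building on Lurie's theory \cite{Lurie}, Blanc, Katzarkov and Pandit \cite{BKP} identified the one-parameter formal deformations of a suitably bounded linear $\infty$-category with its $k[u]$-linear structures. These theorems express the same Koszul duality between $t$ and $u$ as Theorem \ref{Th1} below. They are, however, statements up to homotopy. They do not supply an algebra that has a strictly central cocycle and no elements of negative degree, and both properties are needed in \cite{SS}.

In this paper we show that the method reaches every deformation. Over an arbitrary field, \emph{a class is integrable if and only if it has a central representative in some coresolution}. Moreover, the coresolution together with its central cocycles is determined by the deformation up to quasi-isomorphism, and this holds for any number of parameters (Theorem \ref{Th1}).

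One would like to have a single coresolution that serves for all deformations of $A$. With central cocycles this is impossible already for $A=k[x,y,z]$, because central cocycles can be added and integrable classes cannot. The obstacle disappears if one works with the curvature of a connection and asks it to commute only with $\cA^0$. We prove that \emph{every algebra has one coresolution in which connections of this kind produce all deformations over all complete local bases}, and that central curvatures account exactly for the deformations induced from smooth bases (Theorem \ref{Th2}). Only deformations of $A$ as an ordinary algebra are considered here; we make no claim about the $A_\infty$ setting of \cite{SS2}.

The idea is as follows. In Sec.~\ref{Def} we recast the construction of \cite{SS} in the form given by Fedosov \cite{Fed} to symplectic quantization. One solves the equation $d\Psi+\Psi^2=t\lambda$ and takes the kernel of $d+[\Psi,-]$ in $\cA^0[[t]]$ as the deformed algebra. In Sec.~\ref{Univ} we start from a deformation and adjoin to $A$, as freely as possible, the coefficients of a connection, of its curvature and of its flat sections. The resulting algebra is non-negatively graded by construction. The main point is to prove that it has no higher cohomology, which we deduce from a Poincar\'e--Birkhoff--Witt basis. Sec.~\ref{Ex} contains a second model, which computes the whole Hochschild cohomology, and two examples marking the limits of the results.

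\section{Preliminaries}

We work over a field $k$ of arbitrary characteristic. All algebras are associative and unital, $A\neq0$ is a fixed $k$-algebra, and $[a,b]$ denotes the graded commutator.

A \emph{coresolution} of $A$ is a DG-algebra $\cA=\bigoplus_{p\geq0}\cA^p$ with $H^p(\cA)=0$ for $p>0$, together with an identification of the subalgebra $H^0(\cA)\subset\cA^0$ with $A$. A \emph{morphism} of coresolutions is a homomorphism of DG-algebras that is the identity on $A$. Choosing complements to the cocycles, we obtain a projection $\sigma:\cA\to A$ of degree $0$ and an operator $h$ of degree $-1$ such that
\begin{equation}\label{h}
dh+hd=1-\sigma\,,\qquad \sigma h=0\,,\qquad h^2=0\,.
\end{equation}

Let $\cA^A\subset\cA$ be the subcomplex of elements commuting with $A$, and let $\lambda\in\cA^A$ be a $2$-cocycle. Choose $\psi$ with $d\psi=\lambda$ and a linear map $f:A\to\cA^0$ with $df(a)=[a,\psi]$. Then
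$$
(\delta f)(a,b)=af(b)-f(ab)+f(a)b
$$
is a Hochschild cocycle with values in $A$. Its class depends only on the class of $\lambda$, being the image of the latter under two connecting homomorphisms. This defines the linear map of \cite{SS},
\begin{equation}\label{tau}
\tau:H^2(\cA^A)\to HH^2(A,A)\,,\qquad \tau[\lambda]=[\delta h\delta h\lambda]\,.
\end{equation}
We call $\lambda$ a \emph{representative} of $\tau[\lambda]$.

By a \emph{base} we mean a commutative local $k$-algebra $R$ with residue field $k$ that is a topological inverse limit of finite-dimensional algebras. All complete Noetherian local $k$-algebras with residue field $k$ are bases. Equivalently, $R$ is dual to a conilpotent cocommutative coalgebra. A basis adapted to the coradical filtration of this coalgebra gives a presentation
\begin{equation}\label{base}
R=\prod_\alpha k\,t^\alpha\,,\qquad t^\beta t^\gamma=\sum_\alpha c^{\beta\gamma}_\alpha t^\alpha\,.
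\end{equation}
Here each index has a \emph{weight} $|\alpha|\in\mathbb{N}$, the only index of weight zero is $0$, and $t^0=1$. For fixed $\alpha$ only finitely many $c_\alpha^{\beta\gamma}$ are nonzero, and these satisfy $|\beta|+|\gamma|\leq|\alpha|$. The basic example is the ring $S=k[[t_i]]_{i\in I}$ of all formal sums of monomials in an arbitrary set of variables. In that case the $t^\alpha$ are the monomials and $|\alpha|$ is the degree. A continuous homomorphism $S\to R$ is the same as a family of elements $r_i$ of the maximal ideal such that each $t^\alpha$ occurs in only finitely many $r_i$.

For a vector space $M$ we put $M_R=\prod_\alpha Mt^\alpha$ and write $M_+$ for the series without constant term. Multilinear maps are extended to series by $R$-linearity and continuity. An equation $X=L(X)$, in which each coefficient of $L(X)$ involves only coefficients of $X$ of smaller weight, has a unique solution. We refer to this as \emph{induction on the weight}.

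A \emph{deformation} of $A$ over $R$ is an associative product $a\ast b=ab+\sum_{\alpha\neq0}t^\alpha\mu_\alpha(a,b)$ on $A_R$ with unit $1$. As is well known, the condition on the unit entails no loss of generality. Two deformations are \emph{equivalent} if they are related by an isomorphism of the form $a\mapsto a+\sum_{\alpha\neq0}t^\alpha f_\alpha(a)$. A deformation over $R$ \emph{induces} one over $R'$ along any continuous homomorphism $R\to R'$.

A \emph{connection} in $\cA$ over $R$ is an element $\Psi\in\cA^1_+$. Its covariant derivative $\nabla=d+[\Psi,-]$ and curvature $\Omega=d\Psi+\Psi^2$ satisfy, in any characteristic,
\begin{equation}\label{bianchi}
\nabla^2=[\Omega,-]\,,\qquad\nabla\Omega=0\,.
\end{equation}
We call $\Psi$ \emph{admissible} if the coefficients of $\Omega$ commute with $\cA^0$. We say that $\Psi$ \emph{produces} a deformation $\ast$ if there is a linear map $\phi=\sum t^\alpha\phi_\alpha:A\to\cA^0_R$ such that
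\begin{equation}\label{prod}
\phi_0(a)=a\,,\quad\phi(1)=1\,,\quad\phi(a)\phi(b)=\phi(a\ast b)\,,\quad\nabla\phi(a)=0\,.
\end{equation}
This relation is clearly preserved by morphisms of coresolutions, by changes of base, and by replacing $\ast$ with an equivalent deformation.

Finally, we recall the Diamond Lemma \cite[Theorem 1.2]{Bergman} in the form we need. Let the words in some alphabet be well-ordered compatibly with multiplication. Consider a set of relations in the free algebra whose leading words are distinct, of length two, and have coefficient one. A word is \emph{reduced} if it contains none of these leading words. Suppose that, whenever two relations $f,g$ have leading words $ab$ and $bc$, the element $fc-ag$ is a linear combination of two-sided multiples of relations with leading words smaller than $abc$. Then the reduced words form a basis of the quotient algebra, and every non-reduced word is congruent to a combination of smaller reduced ones. In particular, the leading word of a nonzero element of the ideal is never reduced.

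\section{Formal deformation}\label{Def}

Fix a set $I$ and put $S=k[[t_i]]_{i\in I}$. A \emph{central coresolution} is a pair $(\cA,\lambda)$, where $\cA$ is a coresolution of $A$ and $\lambda=(\lambda_i)_{i\in I}$ is a family of central $2$-cocycles of $\cA$. Morphisms of such pairs are required to preserve each $\lambda_i$. Our first main result is the following.

\begin{theorem}\label{Th1}
Let $A$ be an algebra over an arbitrary field.
\begin{enumerate}
\item[(a)] Every central coresolution $(\cA,\lambda)$ has a connection over $S$ with curvature $\sum t_i\lambda_i$. The deformations produced by such connections form one equivalence class $\Def(\cA,\lambda)$, and their coefficients of $t_i$ have the class $\tau[\lambda_i]$.
\item[(b)] Every deformation of $A$ over $S$ belongs to $\Def(\cA,\lambda)$ for some central coresolution $(\cA,\lambda)$.
\item[(c)] One has $\Def(\cA,\lambda)=\Def(\cA',\lambda')$ if and only if some central coresolution admits morphisms to both $(\cA,\lambda)$ and $(\cA',\lambda')$.
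\end{enumerate}
Thus $\Def$ is a bijection from the central coresolutions, taken up to zigzags of morphisms, onto the equivalence classes of deformations over $S$.
\end{theorem}

For one parameter and in characteristic zero, part (a) recovers the theorem of \cite{SS}; see Remark \ref{compare}. Parts (a) and (b) immediately give a criterion of integrability.

\begin{corollary}\label{Cor}
A class in $HH^2(A,A)$ is integrable if and only if it has a central representative in some coresolution. More generally, classes $\Pi_i$, $i\in I$, have central representatives in one and the same coresolution if and only if $\sum t_i\Pi_i$ is the first-order term of a deformation over $S$. In particular, all of $HH^2(A,A)$ is represented in the center of one coresolution if and only if the deformations of $A$ are unobstructed.
\end{corollary}

The second main result covers obstructed algebras and singular bases.

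\begin{theorem}\label{Th2}
Let $A$ be an algebra over an arbitrary field.
\begin{enumerate}
\item[(a)] An admissible connection in any coresolution of $A$, over any base, produces a deformation, which is unique up to equivalence.
\item[(b)] There is a coresolution $\cU$ of $A$ such that every deformation of $A$, over every base, is produced by an admissible connection in $\cU$.
\item[(c)] A deformation is produced by a connection with central curvature, in some coresolution, if and only if it is equivalent to one induced from a power series ring.
\end{enumerate}
\end{theorem}

In this section we prove part (a) of both theorems. The recursions used here are those of Fedosov \cite{Fed}; an abstract version of them appears in \cite{CFT}.

\begin{lemma}\label{flat}
Let $\Psi$ be admissible and define $\phi:A_R\to\cA^0_R$ by
\begin{equation}\label{phi}
\phi(a)=a-h[\Psi,\phi(a)]\,.
\end{equation}
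Then $a\ast b=\sigma(\phi(a)\phi(b))$ is a deformation produced by $\Psi$. Every other deformation produced by $\Psi$ is equivalent to it.
\end{lemma}

\begin{proof}
Eq.~\eqref{phi} is solved by induction on the weight, and $\sigma\phi(a)=a$ by \eqref{h}. Put $E=\nabla\phi(a)$. Then
$$
hE=\phi(a)-a+h[\Psi,\phi(a)]=0\,,\qquad\nabla E=[\Omega,\phi(a)]=0\,.
$$
Hence $E=hdE=-h[\Psi,E]$, which forces $E=0$. Conversely, if $f\in\cA_R^0$ and $\nabla f=0$, then $f=\sigma f+hdf=\sigma f-h[\Psi,f]$, so that $f=\phi(\sigma f)$. Therefore $\phi$ and $\sigma$ are mutually inverse bijections between $A_R$ and the unital subalgebra $\cA^0_R\cap\ker\nabla$. This proves the first claim. If $\phi'$ satisfies \eqref{prod} for a product $\ast'$, then $\sigma\phi'$ is an equivalence from $\ast'$ to $\ast$.
\end{proof}

\begin{lemma}\label{curv}
Let the coefficients of $\Lambda\in\cA^2_+$ be cocycles commuting with $\cA^0$ and $\cA^1$. Then the solution of
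\begin{equation}\label{Psi}
\Psi=h(\Lambda-\Psi^2)
\end{equation}
has curvature $\Lambda$. All connections with curvature $\Lambda$ produce the same deformations.
\end{lemma}

\begin{proof}
Put $E=\Omega-\Lambda$. Since $h\Psi=0$, we have $hE=\Psi+h(\Psi^2-\Lambda)=0$. By \eqref{bianchi} and the hypothesis, $\nabla E=0$. As before, $E=-h[\Psi,E]$, and so $E=0$.

Now let $\Psi$ and $\Psi'$ be any two connections with curvature $\Lambda$. Define $g\in1+\cA^0_+$ by $g=1+h(g\Psi-\Psi'g)$ and put $E'=dg+\Psi'g-g\Psi$. Then $\sigma g=1$ and $hE'=0$, while
$$
dE'+\Psi'E'+E'\Psi=\Lambda g-g\Lambda=0\,.
$$
Hence $E'=-h(\Psi'E'+E'\Psi)$, and $E'=0$. It follows that $\nabla'(gfg^{-1})=g(\nabla f)g^{-1}$. So $\phi$ satisfies \eqref{prod} for $\Psi$ if and only if $g\phi g^{-1}$ does for $\Psi'$.
\end{proof}

Lemma \ref{flat} is Theorem \ref{Th2}(a). Applying both lemmas to $\Lambda=\sum t_i\lambda_i$, we obtain Theorem \ref{Th1}(a). Indeed, the coefficients of $t_i$ in $\Psi$, $\phi$ and $\ast$ are $h\lambda_i$, $f_i(a)=h[a,h\lambda_i]$ and $\delta f_i$, in agreement with \eqref{tau}.

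For one parameter the whole deformation \eqref{star} is given by the recurrent relations
\begin{equation}\label{rec}
\begin{aligned}
&\psi_1=h\lambda\,,&&\psi_n=-h\sum_{p=1}^{n-1}\psi_p\psi_{n-p}\quad(n\geq2)\,,\\
&\phi_0(a)=a\,,&&\phi_n(a)=-h\sum_{p=1}^n[\psi_p,\phi_{n-p}(a)]\quad(n\geq1)\,,\\
&&&\mu_n(a,b)=\sigma\sum_{p=0}^n\phi_p(a)\phi_{n-p}(b)\,.
\end{aligned}
\end{equation}
Unlike those of \cite{SS}, they involve no division by $n$.

\begin{remark}\label{compare}
In characteristic zero, the deformation constructed in \cite{SS} belongs to $\Def(\cA,\lambda)$. To see this, let $N=t\frac{d}{dt}$, let $m$ be the product of $\cA$, and let $m_t$ be its deformation found there. With the usual sign conventions, the master equations of \cite{SS} read
$$
Nm_t=\Phi m_t-m_t(\Phi\otimes1+1\otimes\Phi)\,,\qquad N\Lambda=\Phi(\Lambda)\,,
$$
$$
d\Phi-\Phi d=[\Psi',-]_{m_t}\,,\qquad d\Psi'=t\Lambda\,.
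$$
Here $\Lambda(0)=\lambda$, while the operator $\Phi$ and the element $\Psi'$ vanish at $t=0$. Define $G$ and $\Psi$ by $NG=\Phi G$, $G(0)=1$ and $N\Psi=G^{-1}\Psi'$, $\Psi(0)=0$. The first three equations integrate to $m_t=Gm(G^{-1}\otimes G^{-1})$, $\Lambda=G\lambda$ and $G^{-1}dG=\nabla$. The fourth gives $N\Omega=\nabla N\Psi=t\lambda$. So $\Omega=t\lambda$, and $G^{-1}$ maps $(A[[t]],m_t)$ isomorphically onto $\cA^0[[t]]\cap\ker\nabla$.
\end{remark}

\section{Universal coresolutions}\label{Univ}

We now prove the remaining parts of the two theorems. Fix a deformation $\ast$ of $A$ over a base $R$, and a basis $\{1\}\cup\{e_j\}$ of $A$. Let $F$ be the free graded algebra on the letters
$$
x_{\alpha j}\ \ (\text{all }\alpha)\,,\qquad\psi_\alpha\ \ (\alpha\neq0)\,,\qquad\omega_\alpha\ \ (\alpha\neq0)
$$
of degrees $0$, $1$ and $2$, respectively. Put
$$
\phi(1)=1\,,\quad\phi(e_j)=\sum t^\alpha x_{\alpha j}\,,\quad\Psi=\sum t^\alpha\psi_\alpha\,,\quad\Omega=\sum t^\alpha\omega_\alpha\,,
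$$
and define a derivation $d$ of $F$ of degree one by
\begin{equation}\label{dF}
d\phi(a)=-[\Psi,\phi(a)]\,,\qquad d\Psi=\Omega-\Psi^2\,,\qquad d\Omega=-[\Psi,\Omega]\,.
\end{equation}
Let $\cG$ be the quotient of $F$ by the coefficients $r_\alpha(a,b)$ and $s_\alpha(a)$ of the series
\begin{equation}\label{rs}
r(a,b)=\phi(a)\phi(b)-\phi(a\ast b)\,,\qquad s(a)=[\Omega,\phi(a)]\,.
\end{equation}
It follows from \eqref{dF} that
$$
dr=-[\Psi,r]\,,\quad ds=-[\Psi,s]\,,\quad d^2\phi=-s\,,\quad d^2\Psi=0\,,\quad d^2\Omega=0\,.
$$
Hence $\cG$ is a non-negatively graded DG-algebra. The map $\phi_0:A\to\cG^0$ is a homomorphism with $d\phi_0=0$. For the trivial deformation over $k[[t]]$, the algebra $\cG^0$ is the jet algebra of Anel and Joyal \cite{AJ}.

For $\alpha\neq0$ put $y_{\alpha j}=dx_{\alpha j}$. Let $T\subset\cG$ be the subalgebra generated by $x_{\alpha j}$, $y_{\alpha j}$, $\psi_\alpha$, $\omega_\alpha$ with $\alpha\neq0$. It is stable under $d$.

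\begin{lemma}\label{PBW}
The algebra $T$ is free on these generators, and the map $A\otimes T\to\cG$, $a\otimes w\mapsto\phi_0(a)w$, is an isomorphism of complexes.
\end{lemma}

\begin{proof}
Give a letter with index $\alpha$ the weight $|\alpha|$, and well-order the letters of $F$ so that smaller weights come first. Order words by total weight, then by length, and then lexicographically from the left. The ideal of relations is generated by the $r_\alpha(e_i,e_j)$ and the $s_\alpha(e_j)$, where $\alpha\neq0$ in the latter. Recall that $c^{\beta\gamma}_\alpha\neq0$ and $\gamma\neq0$ imply $|\beta|<|\alpha|$. So the leading words of these relations are
$$
x_{\alpha i}x_{0j}\qquad\text{and}\qquad\omega_\alpha x_{0j}\,.
$$
The only overlaps are $x_{\alpha i}x_{0j}x_{0l}$ and $\omega_\alpha x_{0j}x_{0l}$. In $F_R$ we have the identities
\begin{align*}
r(a,b)\phi(c)-\phi(a)r(b,c)&=r(a,b\ast c)-r(a\ast b,c)\,,\\
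s(b)\phi(c)-\Omega\,r(b,c)&=s(b\ast c)-\phi(b)s(c)-r(b,c)\,\Omega\,.
\end{align*}
The first is the associativity of $\ast$, and the second is the Leibniz rule for $[\Omega,-]$. Take $(a,b,c)=(e_i,e_j,e_l)$ and extract the coefficients of $t^\alpha$. The left-hand sides contain the terms
$$
r_\alpha(e_i,e_j)x_{0l}-x_{\alpha i}r_0(e_j,e_l)\qquad\text{and}\qquad s_\alpha(e_j)x_{0l}-\omega_\alpha r_0(e_j,e_l)\,.
$$
Every other term is a multiple of a relation, with a leading word of weight at most $|\alpha|$. This word either has length two, or has length three and begins with a letter of weight less than $|\alpha|$. In both cases it is smaller than the overlap. By the Diamond Lemma, the reduced words form a basis of $\cG$.

A word is reduced if and only if each letter $x_{0j}$ in it stands at the beginning or immediately after some $\psi_\alpha$. Such a word factors uniquely as $1$ or $x_{0j}$, followed by a product of blocks
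$$
x_{\alpha j}\,,\qquad\psi_\alpha x_{0j}\,,\qquad\psi_\alpha\,,\qquad\omega_\alpha\qquad(\alpha\neq0)\,.
$$
By \eqref{dF}, $y_{\alpha j}=-\psi_\alpha x_{0j}+\text{smaller words}$. Replacing each block $\psi_\alpha x_{0j}$ by $y_{\alpha j}$ is therefore a triangular change of basis with respect to a well-order. This proves that $T$ is free and that the map is bijective. It is a chain map because $d\phi_0=0$.
\end{proof}

From now on we identify $A$ with $\phi_0(A)$. The next step is to impose the commutation relations on the curvature. Consider two ideals of $T$:
\begin{itemize}
\item $J$ is generated by the elements $p_{\beta\gamma j}=[\omega_\beta,x_{\gamma j}]$ and $dp_{\beta\gamma j}$ with $\beta,\gamma\neq0$;
\item $K$ is defined for $R=S$ only, and is generated by the $\omega_\alpha$ with $|\alpha|\geq2$ and all the commutators $[\omega_\beta,w]$, $w\in T$.
\end{itemize}
Both are stable under $d$. For $K$ this holds because $d\omega_\beta$ is a combination of commutators $[\psi_{\beta'},\omega_{\beta''}]$.

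\begin{lemma}\label{ideal}
For $L=J$ or $L=K$, the subspace $AL$ is a two-sided differential ideal of $\cG$, and $\cG/AL\simeq A\otimes T/L$ as complexes. The elements $\omega_\beta$ commute with the degree zero part of $\cG/AJ$ and are central in $\cG/AK$.
\end{lemma}

\begin{proof}
Since $\cG=AT$, the subspace $AL=\cG L$ is a left ideal, stable under $d$ and under right multiplication by $T$. As $TA\subset AT$, it is a two-sided ideal once we know that $ga\in AL$ for all generators $g$ of $L$ and all $a\in A$.

The relation $s_\beta(a)=0$ reads
$$
[\omega_\beta,a]=-\sum_{\beta',\gamma\neq0}c^{\beta'\gamma}_\beta[\omega_{\beta'},\phi_\gamma(a)]\,,
$$
and so $[\omega_\beta,a]\in L$. Put $Z=T^0$ if $L=J$, and $Z=T$ if $L=K$. Then $[\omega_\beta,Z]\subset L$, and the Leibniz rule gives $[\omega_\beta,AZ]\subset AL$. The space $AZ$ equals $\cG^0$ or $\cG$, respectively. This will prove the last assertion, and it also shows that $AZ$ is a subalgebra. Hence
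$$
[\omega_\beta,z]a=[\omega_\beta,za]-z[\omega_\beta,a]\in AL\qquad\forall z\in Z\,.
$$
For the remaining generators, use $(dp_{\beta\gamma j})a=d(p_{\beta\gamma j}a)$ and $\omega_\alpha a=a\omega_\alpha+[\omega_\alpha,a]$. The description of the quotient follows from Lemma \ref{PBW}.
\end{proof}

\begin{lemma}\label{acK}
The cohomology of $T/K$ is $k$, in degree zero.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the image of the letter $\omega_\alpha$ with $t^\alpha=t_i$. Then
$$
T/K=k[\lambda_i]\otimes k\langle x,y,\psi\rangle\,,\qquad dx=y\,,\qquad d\Psi=\sum t_i\lambda_i-\Psi^2\,.
$$
Put $W=k[\lambda_i]\otimes k\langle\psi\rangle$, and let $X$ be the contractible complex spanned by the $x_{\alpha j}$ and $y_{\alpha j}$. Cutting each word at the first occurrence of $x$ or $y$, we get a decomposition of complexes
$$
T/K=W\oplus\big(W\otimes X\otimes_{}k\langle x,y,\psi\rangle\big)\,,
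$$
where the $\lambda_i$ are always collected on the left. The contraction of $X$, applied to the middle factor, contracts the second summand.

Let $W'=k[\lambda_i]\otimes\bigwedge(\xi_i)$, $d\xi_i=\lambda_i$, be the Koszul complex; its cohomology is $k$. There is a $k[\lambda_i]$-linear homomorphism of DG-algebras $W\to W'$ that sends $\psi_\alpha$ to $\xi_i$ if $t^\alpha=t_i$, and to zero if $|\alpha|\geq2$. Modulo the $\lambda_i$, it is the projection of the cobar complex of the polynomial algebra onto $\bigwedge(\xi_i)$. This projection is a quasi-isomorphism, since polynomial algebras are Koszul over any field \cite{Priddy}. Both $W$ and $W'$ are graded by the monomials $t^\alpha$, with finite-dimensional components that involve finitely many variables. Filtering each component by the degree in $\lambda$, we conclude that $W\to W'$ is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{acJ}
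For any base $R$, the cohomology of $Q=T/J$ is $k$, in degree zero.
\end{lemma}

\begin{proof}
The argument is a special case of Anick's resolution \cite{Anick}. Well-order the letters of $T$ so that the $\omega$'s come last. Order words by the total weight of their $\omega$-letters, then by length, and then lexicographically. We have
$$
dp_{\beta\gamma j}=[\omega_\beta,y_{\gamma j}]+[d\omega_\beta,x_{\gamma j}]\,,
$$
and each word of $d\omega_\beta$ contains one $\omega$-letter, of weight less than $|\beta|$. So the leading words of $p_{\beta\gamma j}$ and $dp_{\beta\gamma j}$ are $\omega_\beta x_{\gamma j}$ and $\omega_\beta y_{\gamma j}$. These are distinct and do not overlap, and the Diamond Lemma applies. In particular, the span $P$ of all $p_{\beta\gamma j}$ and $dp_{\beta\gamma j}$ is a contractible complex.

Let $T^+\subset T$ be the ideal generated by the letters, and consider the exact sequence of complexes
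\begin{equation}\label{seq}
0\to J/JT^+\to T^+/JT^+\to T^+/J\to0\,.
\end{equation}
Since $d\psi_\alpha-\omega_\alpha$ is quadratic in the $\psi$'s, the elements $x_{\alpha j}$, $y_{\alpha j}$, $\psi_\alpha$, $d\psi_\alpha$ also generate $T$ freely. Their span $V$ is a contractible subcomplex, and $T^+=T\otimes V$. Hence the middle term of \eqref{seq} is $Q\otimes V$, which is acyclic.

Multiplication defines a surjective chain map $Q\otimes P\to J/JT^+$. We claim that it is injective. If $w$ is a reduced word and $g$ is one of the generators of $J$, the leading word of $wg$ is $w\omega_\beta x_{\gamma j}$ or $w\omega_\beta y_{\gamma j}$. These words are distinct for distinct pairs $(w,g)$, and they become reduced when the last letter is deleted. On the other hand, $JT^+=\bigoplus_\ell J\ell$, the sum being over all letters. So the leading word of a nonzero element of $JT^+$ stays non-reduced when its last letter is deleted. This proves the claim.

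Thus the first term of \eqref{seq} is acyclic, and then so is the third. It remains to note that $Q=k\oplus T^+/J$.
\end{proof}

By Lemmas \ref{ideal}--\ref{acJ}, both $\cG/AJ$ and $\cG/AK$ are coresolutions of $A$. By \eqref{dF} and \eqref{rs}, the connection $\Psi$ produces the given deformation $\ast$ in each of them. In the first it is admissible, and in the second it has the central curvature $\sum t_i\lambda_i$.

\begin{proof}[Proof of Theorem \ref{Th1}(b),(c)]
The pair $(\cG/AK,\lambda)$ proves (b). A morphism of central coresolutions carries a connection with curvature $\sum t_i\lambda_i$ to another such connection, and therefore preserves $\Def$. This gives one half of (c).

For the other half, it suffices to map $(\cG/AK,\lambda)$ to every central coresolution $(\cA',\lambda')$ with $\ast\in\Def(\cA',\lambda')$. Choose a connection $\Psi'$ in $\cA'$ with curvature $\Omega'=\sum t_i\lambda_i'$ and a map $\phi'$ satisfying \eqref{prod} for $\ast$. Define $F\to\cA'$ by sending the coefficients of $\phi$, $\Psi$, $\Omega$ to those of $\phi'$, $\Psi'$, $\Omega'$. This homomorphism commutes with $d$, because \eqref{dF} holds in $\cA'$. It annihilates the relations \eqref{rs} and the ideal $K$, it is the identity on $A$, and it sends $\lambda_i$ to $\lambda'_i$.
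\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}(b),(c)]
Let $\{\nu_i\}$ be a basis of the space $\Hom((A/k)^{\otimes2},A)$ of normalized $2$-cochains. Consider the product
$$
a\ast b=ab+\sum t_i\nu_i(a,b)
$$
over $k[[t_i]]$. Let $R_A$ be the quotient of $k[[t_i]]$ by the closed ideal generated by the coordinates of all the associators $(a\ast b)\ast c-a\ast(b\ast c)$. Then $R_A$ is a base, and $\ast$ is a deformation over it. Any deformation over a base $R$ can be written as $ab+\sum r_i\nu_i(a,b)$, where each $t^\alpha$ occurs in only finitely many of the $r_i\in R$. By associativity, the homomorphism $t_i\mapsto r_i$ factors through $R_A$. So every deformation of $A$ is induced from $\ast$.

Let $\cU$ be the coresolution $\cG/AJ$ of this deformation over $R_A$. The image of its connection under a homomorphism $R_A\to R$ is admissible and produces the induced deformation. This proves (b).

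The `if' part of (c) follows from Theorem \ref{Th1}(b) by a change of base. Conversely, let a connection $\Psi$ over $R$ have central curvature $\sum t^\alpha\omega_\alpha$. By \eqref{bianchi} each $\omega_\alpha$ is a cocycle. Introduce independent variables $t_\alpha$, $\alpha\neq0$. Lemma \ref{curv} gives a connection $\tilde\Psi$ over $k[[t_\alpha]]$ with curvature $\sum t_\alpha\omega_\alpha$. Its image under $t_\alpha\mapsto t^\alpha$ has the same curvature as $\Psi$. By Lemmas \ref{flat} and \ref{curv}, any deformation produced by $\Psi$ is equivalent to one induced from a deformation produced by $\tilde\Psi$.
\end{proof}

\section{Examples of coresolutions}\label{Ex}

We close with an explicit model for Theorem \ref{Th1}(b) and two examples showing that the results cannot be strengthened in the obvious ways.

\subsection{Hochschild cochains}\label{Hoch}
The coresolutions used in the examples of \cite{SS} compute the whole Hochschild cohomology of $A$. This can always be arranged.

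\begin{proposition}\label{E}
Every deformation over $k[[t_1,\ldots,t_n]]$ comes from a central coresolution $(\cE,u)$ with $H^m(A,\cE^p)=0$ for all $m>0$ and all $p$. Consequently, $H^\bullet(\cE^A)\simeq HH^\bullet(A,A)$.
\end{proposition}

\begin{proof}
Let $B=(A[[t]],\ast)^{\mathrm{op}}$ and $E=\Hom(A,A)$. Right $\ast$-multiplication defines a homomorphism $\rho_\ast:B\to E[[t]]$. Its constant term $\rho:B\to E$ makes $A$ into the left $B$-module $B/(t_1,\ldots,t_n)$. Let $\cC^p=\Hom(B^{\otimes p},E)$ be the Hochschild complex, with its differential $\delta$ and the cup product. Define
$$
(\iota_if)(b_1,\ldots,b_{p-1})=\sum_{m=0}^{p-1}(-1)^mf(b_1,\ldots,b_m,t_i,b_{m+1},\ldots,b_{p-1})\,.
$$
The $\iota_i$ are anticommuting derivations of square zero. They anticommute with $\delta$, because $t_i$ is central in $B$ and $\rho(t_i)=0$. Hence
$$
\cE=\cC[u_1,\ldots,u_n]\,,\qquad d=\delta+\sum u_i\iota_i\,,\qquad|u_i|=2\,,
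$$
is a non-negatively graded DG-algebra with central cocycles $u_i$. Differentials of this shape are familiar from the theory of cohomology operators; see e.g.\ \cite{AB}.

The complex $\cC$ is obtained by applying $\Hom_B(-,A)$ to the bar resolution $B\otimes B^{\otimes\bullet}\otimes A$. The Koszul complex of the central regular sequence $t_1,\ldots,t_n$ is another free resolution of $A$, and it maps to the bar resolution by antisymmetrization. We obtain a quasi-isomorphism $\kappa:(\cC,\delta)\to(A\otimes\bigwedge(\xi_i),0)$ with components
$$
\kappa(f)_{i_1\cdots i_p}=\sum_{\pi}\mathrm{sgn}(\pi)f(t_{i_{\pi(1)}},\ldots,t_{i_{\pi(p)}})(1)\,.
$$
It intertwines $\iota_i$ with $\partial/\partial\xi_i$. Filtering by the degree in $u$, we see that $\cE$ is quasi-isomorphic to the Koszul complex $A\otimes\bigwedge(\xi_i)[u_i]$ with the differential $\sum u_i\partial/\partial\xi_i$. So $\cE$ is a coresolution of the algebra $A\subset E$ of left multiplications.

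Put $\Psi=\rho_\ast-\rho\in\cC^1_+$. Since $\rho_\ast$ is a homomorphism, $\delta\Psi+\Psi^2=0$. Also $\iota_i\Psi=\rho_\ast(t_i)=t_i$. Hence the curvature of $\Psi$ is $\sum t_iu_i$. For $f\in E[[t]]$ we have $(\nabla f)(b)=[\rho_\ast(b),f]$, so the left $\ast$-multiplications satisfy \eqref{prod}.

Finally, as an $A$-bimodule, $\cE^p$ is a finite sum of spaces $\Hom(M,A)$ with $M=A\otimes B^{\otimes q}$ a free left $A$-module. For these, $H^m(A,\Hom(M,A))=\mathrm{Ext}^m_A(M,A)=0$ when $m>0$.
\end{proof}

\subsection{Injective coresolutions}
The construction of \cite{SS} was motivated by injective resolutions of the bimodule $A$ that carry a product. In Proposition \ref{E} one cannot require injectivity, since such resolutions need not exist.

Take $A=k[x,y]/(x,y)^2$, and suppose that an algebra $\cA^0\supset A$ is injective as an $A$-bimodule. Then it is injective both as a left and as a right $A$-module. Any linear endomorphism of the ideal $kx\oplus ky$ is $A$-linear, so it extends to a map $A\to\cA^0$ of left modules and to one of right modules. Hence there are $b,c\in\cA^0$ with
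$$
bx=x\,,\qquad by=0\,,\qquad yc=x\,.
$$
This gives $x=bx=byc=0$, a contradiction.

\subsection{Polynomials in three variables}
Let $A=k[x,y,z]$. The Weyl algebra with $[x,y]=t$ and $z$ central is a deformation of $A$ in any characteristic. So is the enveloping algebra with $[y,z]=ty$ and $x$ central. Denote their first-order classes by $\Pi_1$ and $\Pi_2$.

For a commutative algebra, the bracket $\{a,b\}=\mu_1(a,b)-\mu_1(b,a)$ depends only on the class of $\mu_1$, and it satisfies the Jacobi identity if this class is integrable. For $\Pi_1+\Pi_2$ we have $\{x,y\}=1$, $\{y,z\}=y$ and $\{z,x\}=0$, whence
$$
\{x,\{y,z\}\}+\{y,\{z,x\}\}+\{z,\{x,y\}\}=1\,.
$$
So $\Pi_1+\Pi_2$ is not integrable. By Corollary \ref{Cor}, each of $\Pi_1$ and $\Pi_2$ is central in some coresolution, but no coresolution has central representatives of both. Thus `admissible' cannot be replaced by `with central curvature' in Theorem \ref{Th2}(b), even for one-parameter deformations.

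On the other hand, Theorem \ref{Th2}(b) with $R=k[t]/(t^2)$ shows that every class in $HH^2(A,A)$, for any algebra $A$, has a representative in $\cU$ that commutes with $\cU^0$. In particular this is true of $\Pi_1+\Pi_2$. By Lemma \ref{curv}, commuting with $\cA^0$ and $\cA^1$ is sufficient for integrability, and we now see that the condition in degree one cannot be dropped.

\end{document}
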